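\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\htau}{\widehat{\tau}}
\DeclareMathOperator{\tr}{tr}

\title{A Potential Function for Analyzing Resparsification Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Streaming and parallel sparsification algorithms often resample a graph that
has been sampled before. Kyng, Pachocki, Peng and Sachdeva showed that the
errors of these rounds do not add up, by proving that an adaptive adversary is
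unlikely to win a certain resparsification game. Their proof couples the game
to exponential random variables, bounds a quadratic variation with the matrix
Chernoff inequality, and then applies the matrix Freedman inequality.

We give a short proof that needs none of these steps. One potential function
does not increase in expectation under any move, and Markov's inequality
finishes the argument. The only trace inequality involved is the rank-one case
of Golden--Thompson, which we prove in a few lines. The resulting failure
probability is exactly the matrix Chernoff bound for a single round of
independent sampling. As an application, we recover the one-pass construction
of spectral sparsifiers in $\Oh(n\eps^{-2}\log n)$ space.
\end{abstract}

\section{Introduction}

\paragraph{Graph Sparsifiers.}
A spectral sparsifier of a weighted graph $G$ on $n$ vertices is a reweighted
subgraph whose Laplacian quadratic form is within a factor $1\pm\eps$ of that of
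$G$. The notion is due to Spielman and Teng~\cite{ST11}. Spielman and
Srivastava~\cite{SS11} showed that $\Oh(n\eps^{-2}\log n)$ edges suffice if they
are sampled according to their leverage scores. When all edges are sampled at
once and independently, this follows from the matrix Chernoff
bound~\cite{AW02,Tro12}.

\paragraph{Resparsification.}
Some algorithms cannot sample all at once. The semi-streaming algorithm of
Kelner and Levin~\cite{KL13} resamples its buffer whenever it fills up, and the
parallel algorithm of Koutis~\cite{Kou14} removes a constant fraction of the
edges per round. In both, the probabilities used in one round depend on the
outcomes of earlier rounds. Analyzing $k$ rounds separately gives an error of
about $k\eps$.

Kyng, Pachocki, Peng and Sachdeva~\cite{KPPS17} showed that the error stays at
$\eps$. They model these algorithms by a game. An adversary repeatedly chooses
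an edge and a probability $p$, and the edge's weight is divided by $p$ with
probability $p$ and set to zero otherwise. The one restriction is that no move
may raise an edge's weighted leverage score, measured in the input graph, above
$1/\alpha$. Their main theorem~\cite[Theorem~3.1]{KPPS17} says that for a
suitable $\alpha=\Oh(\eps^{-2}\log n)$, with high probability the weighted graph
is a $(1\pm\eps)$-approximation of the input throughout the game.

Their proof has two stages. The first reduces to $p\ge 1/2$, generates the coin
flips from exponential variables, dominates the predictable quadratic variation
by a sum of independent matrices, and applies the matrix Chernoff bound to that
sum. The second applies the matrix Freedman inequality~\cite{Tro11}. Both
inequalities are derived in~\cite{Tro11,Tro12} from Lieb's concavity
theorem~\cite{Lie73}. The shortest earlier proof we know is in Pachocki's
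draft~\cite{Pac16}, which has the same two stages and treats only $p=1/2$.
Calandriello, Lazaric and Valko~\cite{CLV16} gave a martingale analysis of the
original Kelner--Levin algorithm. More recently, Goranci et al.~\cite{GKP26}
extended the matrix Freedman inequality to handle a different kind of
adaptivity, in which each row is sampled once but the input depends on earlier
samples. Here, as in~\cite{KPPS17}, the input is fixed in advance.

\subsection{Our Results: A Direct Analysis of the Game}

We prove in Theorem~\ref{thm:main} that the adversary wins with probability at
most $2n\exp(-\alpha\eps^2/3)$. The game is that of~\cite{KPPS17}, with
arbitrary probabilities $p$ and no limit on the number of moves. The proof is
self-contained, involves no variance calculation, and treats the upper and lower
tails together. It also improves the exponent, which is about
$\alpha\eps^2/32$ in~\cite{KPPS17}.

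For completeness, we then derive the semi-streaming theorem of~\cite{KPPS17}.
Its time and space bounds use the same leverage score estimator as that paper.

\begin{theorem}[{\cite[Theorem~1.1]{KPPS17}}]
\label{thm:streaming}
Let $\eps\in(0,1)$, and let $G$ be a weighted graph with $n$ vertices and $m$
edges. With high probability, \textsc{StreamSparsify} computes a
$(1\pm\eps)$-spectral sparsifier of $G$ in one pass,
$\Oh(n\eps^{-2}\log n)$ space and $\Oh(m\log^2 n)$ time.
\end{theorem}

\paragraph{Techniques.}
Let $t_i\in[0,1]$ be the current weighted leverage score of edge $i$, multiplied
by $\alpha$. A move changes a single $t_i$ and preserves its mean. Hence
$\prod_i(1+\delta t_i)$ is a martingale for any $\delta$, and in dimension one
this already gives Chernoff's bound. In higher dimension we use
\[
  \Phi=\tr\exp\Big(\sum_i\ln(1+\delta t_i)\,\bv{P}_i\Big),
  \qquad \delta=\pm\eps,
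\]
where $\bv{P}_i$ projects onto the direction of edge $i$. A move adds
$(\ln z)\bv{P}_i$ to the exponent, for a random $z$ of mean one. Since
$\exp((\ln z)\bv{P}_i)=\bv{I}+(z-1)\bv{P}_i$ has mean $\bv{I}$, the
Golden--Thompson inequality shows that $\Phi$ does not increase in expectation.

The ingredients are known. Up to a constant factor, $\Phi$ is the pessimistic
estimator that Harvey and Olver~\cite{HO14} extracted from Tropp's Chernoff
bound~\cite{Tro12}, specialized to rank-one projections. They proved that it is
concave under the two-coordinate swaps of pipage rounding, using a new variant
of Lieb's theorem, and so obtained a Chernoff bound for the final rounded point.
Scalar arguments of this type are standard in dependent rounding; see,
e.g.,~\cite{CVZ10}. The use of Golden--Thompson for concentration goes back to
Ahlswede and Winter~\cite{AW02}. Our contribution is to observe that this
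estimator controls every intermediate state of the resparsification game, and
that for this game its analysis is elementary.

\section{Preliminaries}

For symmetric matrices, $\bv{A}\preceq\bv{B}$ means that $\bv{B}-\bv{A}$ is
positive semidefinite, and $\bv{A}^\dagger$ is the pseudoinverse. We assume
$n\ge2$. ``With high probability'' means with probability at least $1-n^{-c}$,
where the constant $c$ is arbitrary and affects only constant factors.

\paragraph{Laplacians and Sparsifiers.}
Associate to an edge $\{u,v\}$ of weight $\omega$ the vector
$\sqrt{\omega}\,(\bv{e}_u-\bv{e}_v)\in\R^n$. If $\bv{a}_1,\dots,\bv{a}_m$ are
the vectors of the edges of $G$, its Laplacian is
$\bv{L}_G=\sum_i\bv{a}_i\bv{a}_i^\top$. A reweighted subgraph $G'$ is a
\emph{$(1\pm\eps)$-spectral sparsifier} of $G$ if
$(1-\eps)\bv{L}_G\preceq\bv{L}_{G'}\preceq(1+\eps)\bv{L}_G$.

\paragraph{A Trace Inequality.}
The next lemma is the Golden--Thompson inequality
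$\tr e^{\bv{A}+\bv{B}}\le\tr(e^{\bv{A}}e^{\bv{B}})$ for symmetric
matrices~\cite{Gol65,Tho65}, with $\bv{B}=(\ln z)\bv{v}\bv{v}^\top$. A reader
who knows that inequality can skip the proof.

\begin{lemma}
\label{lem:trace}
For every symmetric matrix $\bv{H}$, unit vector $\bv{v}$ and real $z>0$,
\[
  \tr\exp\big(\bv{H}+(\ln z)\,\bv{v}\bv{v}^\top\big)
  \le \tr e^{\bv{H}}+(z-1)\,\bv{v}^\top e^{\bv{H}}\bv{v}.
\]
\end{lemma}

\begin{proof}
Put $\bv{K}=\bv{H}+s\bv{v}\bv{v}^\top$ and $g(s)=\tr e^{\bv{K}}$. The formula
$\frac{d}{ds}e^{\bv{K}}=\int_0^1e^{r\bv{K}}\bv{v}\bv{v}^\top e^{(1-r)\bv{K}}\,dr$
gives
\[
  g'(s)=\bv{v}^\top e^{\bv{K}}\bv{v},
  \qquad
  g''(s)=\int_0^1\big(\bv{v}^\top e^{r\bv{K}}\bv{v}\big)
                 \big(\bv{v}^\top e^{(1-r)\bv{K}}\bv{v}\big)\,dr .
\]
By Jensen's inequality in an eigenbasis of $\bv{K}$, we have
$\bv{v}^\top e^{r\bv{K}}\bv{v}\le(\bv{v}^\top e^{\bv{K}}\bv{v})^r$ for
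$r\in[0,1]$. So $g''\le g'$. The function $z\mapsto g(\ln z)$ has second
derivative $(g''(\ln z)-g'(\ln z))/z^2\le0$, so it lies below its tangent at
$z=1$. This is the claim.
\end{proof}

\section{Resparsification Game}
\label{sec:game}

\paragraph{The Game.}
Fix $\eps\in(0,1)$, $\alpha>0$ and vectors $\bv{a}_1,\dots,\bv{a}_m\in\R^n$.
Let $\bv{M}=\sum_i\bv{a}_i\bv{a}_i^\top$, and let
$\tau_i=\bv{a}_i^\top\bv{M}^\dagger\bv{a}_i$ be the leverage score of
$\bv{a}_i$. Each vector has a weight $w_i$, initially $1$. A move has two steps.
\begin{enumerate}
\item Knowing the whole history, the adversary chooses an index $i$ with
      $w_i\ne0$ and a number $p\in(0,1]$ with $w_i\tau_i/p\le1/\alpha$.
\item A fresh coin replaces $w_i$ by $w_i/p$ with probability $p$, and by $0$
      with probability $1-p$.
\end{enumerate}
The adversary may be randomized, and may stop at any time or play forever. It
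wins if at some time the matrix $\bv{S}=\sum_iw_i\bv{a}_i\bv{a}_i^\top$ violates
$(1-\eps)\bv{M}\preceq\bv{S}\preceq(1+\eps)\bv{M}$.

\begin{theorem}
\label{thm:main}
Every adversary wins with probability at most
\[
  \sum_{\delta\in\{\eps,-\eps\}}
  n\left(\frac{e^{\delta}}{(1+\delta)^{1+\delta}}\right)^{\alpha}
  \;\le\; 2n\,e^{-\alpha\eps^2/3}.
\]
In particular, this probability is at most $n^{-c}$ when
$\alpha\ge3(c+2)\eps^{-2}\ln n$.
\end{theorem}

We first normalize. Discard zero vectors, multiply the others by
$\bv{M}^{\dagger/2}$, and restrict to the range of $\bv{M}$. Now $\bv{M}=\bv{I}$
in dimension at most $n$, and $\tau_i=\|\bv{a}_i\|^2$. A vector with
$\alpha\tau_i>1$ can never be chosen. Replace it by
$r=\lceil\alpha\tau_i\rceil$ copies of $\bv{a}_i/\sqrt r$ that the adversary
leaves alone, which does not change $\bv{S}$. Define
\[
  t_i=\alpha w_i\tau_i,\qquad
  \bv{P}_i=\bv{a}_i\bv{a}_i^\top/\tau_i,\qquad\text{so that}\qquad
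  \sum_i t_i\bv{P}_i=\alpha\bv{S}.
\]
Each $\bv{P}_i$ is a rank-one orthogonal projection. Each $t_i$ starts in
$[0,1]$, and the rule in step~1 keeps it there.

\subsection{The Potential Function}

For a fixed $\delta\in\{\eps,-\eps\}$, let
\[
  \bv{H}=\sum_i\ln(1+\delta t_i)\,\bv{P}_i,\qquad \Phi=\tr e^{\bv{H}}.
\]

\begin{lemma}
\label{lem:step}
From any state, any legal move leads to a potential $\Phi'$ with
$\E[\Phi']\le\Phi$.
\end{lemma}

\begin{proof}
The move replaces one $t_i$ by a random $t_i'$ with $\E[t_i']=t_i$. So it adds
$(\ln z)\bv{P}_i$ to $\bv{H}$, where $z=(1+\delta t_i')/(1+\delta t_i)$ is
positive and has mean $1$. Take expectations in Lemma~\ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Concavity of the logarithm gives $t\ln(1+\delta)\le\ln(1+\delta t)\le\delta t$
for $t\in[0,1]$. Therefore, in every state,
\begin{equation}
\label{eq:sandwich}
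  \alpha\ln(1+\delta)\,\bv{S}\;\preceq\;\bv{H}\;\preceq\;\alpha\delta\,\bv{S}.
\end{equation}
Initially $\bv{S}=\bv{I}$, so the upper bound gives $\Phi\le ne^{\alpha\delta}$.

Call a state \emph{bad} if $\bv{S}$ has an eigenvalue $\lambda$ beyond
$1+\delta$, meaning $\lambda>1+\eps$ when $\delta=\eps$ and $\lambda<1-\eps$
when $\delta=-\eps$. In both cases
$\lambda\ln(1+\delta)>(1+\delta)\ln(1+\delta)$. By the lower bound
in~\eqref{eq:sandwich}, the largest eigenvalue of $\bv{H}$ is at least
$\alpha\lambda\ln(1+\delta)$. So a bad state has
$\Phi>(1+\delta)^{\alpha(1+\delta)}$.

Freeze the game when it first reaches a bad state or the adversary stops, and
let $\Phi_k$ be the potential after $k$ steps. Lemma~\ref{lem:step} gives
$\E[\Phi_k]\le ne^{\alpha\delta}$. By Markov's inequality,
\[
  \Pr[\text{a bad state occurs within $k$ moves}]
  \le\frac{ne^{\alpha\delta}}{(1+\delta)^{\alpha(1+\delta)}} .
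\]
Let $k\to\infty$ and sum over the two values of $\delta$. The second inequality
in the theorem follows from
$(1+\delta)\ln(1+\delta)-\delta=\sum_{j\ge2}\frac{(-\delta)^j}{j(j-1)}
\ge\delta^2/3$ for $|\delta|<1$.
\end{proof}

\begin{remark}
The proof applies unchanged to any move that alters one $t_i$, preserves its
mean and keeps it in $[0,1]$. It also extends to summands of higher rank.
Replace $t_i\bv{P}_i$ by a matrix $\bv{0}\preceq\bv{X}_i\preceq\bv{I}$, with
$\sum_i\bv{X}_i=\alpha\bv{S}$, and set
$\bv{H}=\sum_i\log(\bv{I}+\delta\bv{X}_i)$. Then~\eqref{eq:sandwich} still
holds. Lemma~\ref{lem:step} follows from Jensen's inequality and Lieb's
theorem~\cite{Lie73} that $\bv{Y}\mapsto\tr\exp(\bv{L}+\log\bv{Y})$ is concave
on positive definite matrices for each symmetric $\bv{L}$.
\end{remark}

\subsection{Application to Streaming Sparsification}

The reduction in this section is the one from~\cite{KPPS17}. Consider an
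algorithm that loads each $\bv{a}_i$ once into a buffer, with weight $w_i=1$.
We may assume that all $\bv{a}_i$ are nonzero. Write
$\widetilde{\bv{M}}=\sum w_i\bv{a}_i\bv{a}_i^\top$, summed over the buffer. At
any time, the algorithm may run a \emph{round} with a fixed parameter $\beta$:
\begin{enumerate}
\item Compute an estimate $\htau_i$ for each vector in the buffer. The estimates
      are \emph{valid} if
      $\htau_i\ge w_i\bv{a}_i^\top\widetilde{\bv{M}}^\dagger\bv{a}_i$ for all
      these vectors.
\item Independently for each $i$, with probability
      $p_i=\min\{1,\beta\htau_i\}$ divide $w_i$ by $p_i$, and otherwise delete
      $\bv{a}_i$ from the buffer.
\end{enumerate}
Its output is $\widetilde{\bv{M}}$, at some time after all vectors have been
loaded.

\begin{lemma}
\label{lem:rounds}
The probability that all estimates are valid and yet the output violates
$(1-\eps)\bv{M}\preceq\widetilde{\bv{M}}\preceq(1+\eps)\bv{M}$ is at most
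$2ne^{-\beta\eps^2/6}$.
\end{lemma}

\begin{proof}
Play the game with $\alpha=\beta/(1+\eps)\ge\beta/2$. The adversary simulates
the algorithm and makes the move $(i,p_i)$ whenever the algorithm samples
$\bv{a}_i$ with $p_i<1$. It stops once it has won or an estimate is invalid.
Vectors not yet loaded have weight $1$ in the game, so
$\widetilde{\bv{M}}\preceq\bv{S}$, with equality at the end.

We check that the moves are legal. For $\bv{x}$ in the range of a matrix
$\bv{N}\succeq\bv{0}$, the conditions $\bv{x}\bv{x}^\top\preceq\gamma\bv{N}$ and
$\bv{x}^\top\bv{N}^\dagger\bv{x}\le\gamma$ are equivalent. So at the start of a
round in which the adversary is still playing,
\[
  w_i\bv{a}_i\bv{a}_i^\top\preceq\htau_i\widetilde{\bv{M}}
  \preceq\htau_i\bv{S}\preceq(1+\eps)\htau_i\bv{M},
  \qquad\text{and hence}\qquad w_i\tau_i\le(1+\eps)\htau_i .
\]
If $p_i<1$, this says $w_i\tau_i/p_i\le1/\alpha$. The other moves of the round
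do not change $w_i$, so $(i,p_i)$ is legal when its turn comes. On the event in
the lemma the adversary therefore wins, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.4in}
$\textsc{StreamSparsify}(G,\eps)$
\begin{enumerate}
\item Start with an empty buffer and $\beta=6(c+2)\eps^{-2}\ln n$.
\item Load the edges one at a time. After each edge, if the buffer holds more
      than $20n\beta$ edges, run a round with the estimates of
      Fact~\ref{fact:estimates}.
\item Output the weighted graph in the buffer.
\end{enumerate}
\end{minipage}}
\caption{The streaming algorithm of~\cite{KPPS17}, with the constant in $\beta$
chosen for failure probability $\Oh(n^{-c})$.}
\end{figure}

For the resource bounds we use the following subroutine as a black box, as is
done in~\cite{KPPS17}. It combines random projections with a fast Laplacian
solver.

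\begin{fact}[\cite{SS11,KMP11,Pen13,KLP15}]
\label{fact:estimates}
For a weighted graph with $n$ vertices and $N\ge n\log n$ edges, one can compute
in $\Oh(N\log^2n)$ time and $\Oh(N)$ space numbers $\htau_i$ that, with high
probability, are upper bounds on the leverage scores of the edges and sum to at
most $2n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:streaming}]
There are at most $m\le n^2$ rounds, so with high probability every call to
Fact~\ref{fact:estimates} succeeds. Lemma~\ref{lem:rounds} then gives the
approximation guarantee. After a successful call, the expected number of edges
surviving the round is at most $2n\beta$. By the scalar Chernoff bound, more
than $12n\beta$ survive with probability at most $2^{-12n\beta}$. So with high
probability the buffer never holds more than $20n\beta+1$ edges, and at least
$8n\beta$ new edges arrive before each round. There are then at most
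$m/(8n\beta)$ rounds, each taking $\Oh(n\beta\log^2n)$ time and $\Oh(n\beta)$
space.
\end{proof}

Lemma~\ref{lem:rounds} also gives the approximation guarantee for the parallel
algorithm in~\cite[Section~4]{KPPS17}, which loads all edges first and then runs
rounds with estimates obtained from spanners. The construction of those
estimates is separate from the game, and we do not revisit it.

\end{document}
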